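\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Uniqueness of the entropy for the inhomogeneous\\
Boltzmann and Landau equations}
\author{Claude}
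\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lyapunov functionals for the spatially inhomogeneous Boltzmann
equation, with or without angular cutoff, and for the Landau equation,
including the Coulomb case. The functionals are integrals of polynomials in
the derivatives of the density, of any order, with smooth coefficients
depending on position, velocity and the density. Examples are the Fisher
information, weighted Sobolev norms and their hypocoercive modifications.

We prove that every such Lyapunov functional is a combination of entropy,
mass, momentum and energy. In particular, the monotonicity of the Fisher
information for the homogeneous equations has no inhomogeneous counterpart in
this class. A functional that depends on derivatives does not even satisfy a
linear Gr\"onwall inequality, and time-dependent coefficients do not change
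this.

For very soft potentials without cutoff, including the Landau--Coulomb
equation, the densities that violate monotonicity can be chosen with exactly
the macroscopic fields of a global Maxwellian.
\end{abstract}

\section{Introduction}

This paper concerns the uniqueness of Boltzmann's \(H\)-functional. The
question is whether any other integral of a local expression in the density
decreases along the flow. For expressions without derivatives the answer is
no, up to conserved quantities, by results that go back to McKean
\cite{McKean1963} and Vedenyapin \cite{Vedenyapin1977}. Derivatives change the
answer for a spatially homogeneous gas, where the Fisher information also
decreases. This recently gave global regularity for the homogeneous
Landau--Coulomb equation \cite{GuillenSilvestre} and for the homogeneous
Boltzmann equation with very soft potentials \cite{ImbertSilvestreVillani}.
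The extension to inhomogeneous equations was left open
\cite[Section~7]{GuillenSilvestreNotes}. One could hope to repair the Fisher
information by adding spatial derivatives, mixed terms or weights, as one does
for the kinetic Fokker--Planck equation. We classify the Lyapunov functionals
that are polynomial in the derivatives, at every order, and find that no such
repair exists.

\subsection{Model and Notation}

We consider
\begin{equation}\label{eq:kinetic}
 \partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad (x,v)\in\T\times\R^3,
\end{equation}
where \(Q\) is the cutoff Boltzmann operator (\(s=0\)), the non-cutoff
Boltzmann operator of order \(2s\) (\(0<s<1\)), or the Landau operator
(\(s=1\)). The exponent of the relative speed is \(\gamma>-3\), and
\(\gamma=-3\) is also allowed when \(s=1\). Section~\ref{sec:model} gives the
definitions. A Maxwellian \(M\) is always a global one, with any positive
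density and temperature and any mean velocity. We test functionals on
\[
 \cA_M=\{f>0:\ f-M\in C_c^\infty(\T\times\R^3)\}.
\]

Write \(f_{\alpha\beta}=\partial_x^\alpha\partial_v^\beta f\). A \emph{local
density} \(\Phi\) is a polynomial in finitely many variables
\(f_{\alpha\beta}\) with \(|\alpha|+|\beta|\ge1\), whose coefficients are
smooth functions of \((t,x,v,f)\in\R\times\T\times\R^3\times(0,\infty)\).
Its value on a function \(f\) is denoted by \(\Phi[f]\). The associated
functional and its variational derivative are
\[
 \cF_t(f)=\int_{\T\times\R^3}\bigl(\Phi[f]-\Phi[M]\bigr)\dd v\dd x,
 \qquad
 \Psi[f]=\sum_{\alpha,\beta}(-1)^{|\alpha|+|\beta|}
 \partial_x^\alpha\partial_v^\beta
 \Bigl(\frac{\partial\Phi}{\partial f_{\alpha\beta}}[f]\Bigr).
\]
The sum includes \(f_{00}=f\), and \(\Psi\) is again a local density. We call
\(\Phi\) \emph{tempered at \(M\)} if, for each \(t\), the functions
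\((\partial\Phi/\partial f_{\alpha\beta})[M]\) and their derivatives in
\((x,v)\) grow at most polynomially in \(v\). The \emph{production}
\begin{equation}\label{eq:production}
 \cP_t(f)=(\partial_t\cF_t)(f)
 +\int_{\T\times\R^3}\Psi[f]\bigl(Q(f,f)-v\cdot\nabla_xf\bigr)\dd v\dd x
\end{equation}
is then finite on \(\cA_M\), by Lemma~\ref{lem:collision-bound}. It is the
derivative of \(\cF_t\) in the direction given by \eqref{eq:kinetic}. As in
the \(H\)-theorem, monotonicity is expressed by the inequality \(\cP_t\le0\),
which makes sense without any existence theory. We omit the subscript when
\(\Phi\) does not depend on \(t\).

\subsection{Main Results}

The first theorem lists all Lyapunov functionals with a local density. We
assume no sign, convexity, homogeneity or symmetry, and the collision operator
is fixed.

\begin{theorem}[Uniqueness of the entropy]\label{thm:unique}
Let \(\Phi\) be a local density, independent of \(t\) and tempered at every
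Maxwellian. Then \(\cP(f)\le0\) for every Maxwellian \(M\) and every
\(f\in\cA_M\) if and only if
\[
 \Phi=c\,f\log f+(c_0+c_1\cdot v+c_2|v|^2)f,
 \qquad c\ge0,\quad c_0,c_2\in\R,\quad c_1\in\R^3,
\]
up to a total divergence and a function of \((x,v)\) alone.
\end{theorem}

The main work is to exclude derivatives. This part of the argument is local in
time and space, and shows that the production is not even bounded above.

\begin{theorem}[Unbounded production]\label{thm:growth}
Let \(\Phi\) be a local density, tempered at a Maxwellian \(M\). Let
\(\cO\subset\R\times\T\) be open, and suppose that \(\Psi\) depends on some
derivative of \(f\) at some point with \((t,x)\in\cO\). For every
\(\varepsilon>0\) there are a time \(t\), a ball \(B\) with
\(\{t\}\times B\subset\cO\), a constant \(C\), and densities \(f_N\in\cA_M\),
equal to \(M\) outside a fixed compact subset of \(B\times\R^3\), such that
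\begin{equation}\label{eq:small}
 C^{-1}M\le f_N\le CM,\qquad
 \int_{\T\times\R^3}\Bigl((1+|v|^2)|f_N-M|
 +|f_N\log f_N-M\log M|\Bigr)\dd v\dd x\le\varepsilon,
\end{equation}
and
\[
 \cP_t(f_N)\longrightarrow+\infty\qquad(N\to\infty).
\]
\end{theorem}

For example, the theorem applies to
\begin{equation}\label{eq:twisted}
 \Phi=c\,f\log f+\frac{\nabla_{x,v}f\cdot K\nabla_{x,v}f}{f}
\end{equation}
for every nonzero symmetric matrix \(K\), since \(\Psi\) then contains the term
\(-2K:\nabla_{x,v}^2f/f\). The matrix may also be a tempered function of
\((t,x,v)\). If \(\Phi\) is independent of \(t\), we can apply the theorem to
\(e^{-\lambda t}\Phi\). This rules out every inequality
\(\cP\le\lambda\cF+C\) with constants determined by bounds on the total mass,
energy and entropy. Proposition~\ref{prop:solutions} turns positive production
into growth along smooth solutions.

For very soft potentials the macroscopic fields need not be disturbed at all.

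\begin{theorem}[Prescribed macroscopic fields]\label{thm:fields}
Suppose that \(s>0\) and \(\gamma+2s<0\), as for the Landau--Coulomb equation.
Given \(n\in\mathbb N\), the densities in Theorem~\ref{thm:growth} can be
chosen so that, for every \(x\in\T\),
\begin{gather}
 \int_{\R^3}v^\mu\bigl(f_N(x,v)-M(v)\bigr)\dd v=0,\qquad |\mu|\le n,
 \label{eq:moments}\\
 \int_{\R^3}\Bigl((1+|v|^2)|f_N-M|+|f_N\log f_N-M\log M|\Bigr)\dd v
 \le\varepsilon.\label{eq:small-pointwise}
\end{gather}
\end{theorem}

With \(n=3\), the mass, momentum and energy densities of \(f_N\) are those of
\(M\), and their time derivatives vanish. Suppose that the coefficients of
\(\Phi\) also depend differentiably on these fields, locally in \(x\) or not.
The production at \(f_N\) is then that of the local density obtained by
freezing the fields at their values for \(M\). Thus macroscopic weights and
correctors do not restore monotonicity, as long as the frozen variational
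derivative contains derivatives of \(f\).

Apart from this extension, our results do not cover nonlocal functionals. Nor
do they cover densities that are not polynomial in the derivatives. They say
nothing about whether solutions remain smooth.

\subsection{Previous Work}

\subsubsection{Uniqueness of the \texorpdfstring{\(H\)}{H}-Functional}

McKean \cite{McKean1963} proved that the entropy is the only monotone
functional of the form \(\int\varphi(f)\) for Kac's model. Vedenyapin
\cite{Vedenyapin1977,Vedenyapin1988} proved uniqueness theorems for the
Boltzmann equation. These are the closest results to
Theorem~\ref{thm:unique}. To our knowledge, they do not allow spatial
derivatives in the functional. Our Proposition~\ref{prop:order-zero}, which
treats densities without derivatives, is a version of this classical theory.
The new results are Theorems~\ref{thm:growth} and~\ref{thm:fields} and the
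classification that follows from them.

\subsubsection{Functionals with Derivatives}

\paragraph{Fisher information.}
McKean \cite{McKean1966} showed that the Fisher information decreases for
Kac's model. Toscani \cite{Toscani1992} and Villani \cite{Villani1998} treated
Maxwell molecules. Guillen and Silvestre \cite{GuillenSilvestre} and Imbert,
Silvestre and Villani \cite{ImbertSilvestreVillani} covered the physically
relevant Landau and Boltzmann operators; see also \cite{VillaniFisher}. All
these results are spatially homogeneous. Gualdani, Guillen, Pavlovi\'c,
Taskovi\'c and Zamponi \cite{Fuzzy} control the Fisher information in both
variables for a fuzzy Landau equation, in which collisions are delocalised in
space. Our proof uses the fact that the collision coefficients in
\eqref{eq:kinetic} can vary in \(x\) as fast as \(f\) does.

\paragraph{Hypocoercivity.}
For the kinetic Fokker--Planck equation, functionals of the type
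\eqref{eq:twisted} are monotone for suitable \(K\), and time-dependent matrices
give regularisation estimates \cite{Herau2007,Villani2009}. For
\eqref{eq:kinetic}, energy methods with derivatives work near a Maxwellian
\cite{Guo2002,MouhotNeumann2006}. This is consistent with
Theorem~\ref{thm:growth}, since our densities have large derivatives. Far from
equilibrium, the estimates in
\cite{DesvillettesVillani2005,GoldingHendersonSilvestre,ImbertSilvestre2022}
assume a priori bounds on the solution.

\subsubsection{Failure of Monotonicity}

Several particular candidates have recently been excluded. The entropy
production can increase for the homogeneous Boltzmann equation
\cite{Silvestre2026} and the homogeneous Landau--Coulomb equation
\cite{JunneWinterYoldas}. Evans and Pilakoutas \cite{EvansPilakoutas} showed
that the relative entropy to a nonequilibrium steady state can increase for a
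thermostatted gas. They combine a spatial modulation of the density with a
velocity perturbation, so that a cross term beats the dissipation. Spatial
modulation of the collision partners also plays a central role in
Sections~\ref{sec:cutoff} and~\ref{sec:diffusive}, and
Proposition~\ref{prop:solutions} uses the convexity argument of their
Appendix~A.

\subsection{Method of Proof}

We test the production on densities that oscillate at frequency \(N\) in
velocity and \(N^{1+2s}\) in space. With this scaling, transport and collisions
contribute at the same order. The leading part of \(\cF\) becomes a functional
\(E\) of the oscillation profile \(u(y,w)\), much as in Morrey's derivation of
quasiconvexity \cite{Morrey1952}. We assume that the leading production is
never positive and prove that \(E=0\).

The key point is that \(\Phi\) is local in velocity while \(Q\) is not. We put
the oscillation in a small ball of velocities, and a dense group of particles,
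which we call a reservoir, at other velocities. The reservoir sets the
collision rate in the ball without changing \(\Phi[f]\) there. Transport acts
on the profile by a shear.

\paragraph{Cutoff collisions.}
Here a reservoir damps the profile or adds a source to it. A collision with a
cold reservoir passes a spatial oscillation to both outgoing particles, and we
use this doubling to prove that \(E\) vanishes on functions of \(y\). The
reservoir can then be modulated in \(y\) at no cost. Modulated damping, sources
and shear produce so many zeros of \(E\) that its variational derivative must
vanish.

\paragraph{Non-cutoff and Landau collisions.}
Now a reservoir makes the profile diffuse in \(w\), at a rate that may depend
on \(y\). The part of \(E\) with the most spatial derivatives is invariant under
shear and decreases under every such diffusion. We expand it in the amplitude
and use sheared diffusions to separate its Fourier modes.

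\paragraph{Plan of the paper.}
Section~\ref{sec:model} defines the operators and the weight of a local
density. Section~\ref{sec:oscillation} computes the production of an
oscillating density. Sections~\ref{sec:cutoff} and~\ref{sec:diffusive} prove
Theorems~\ref{thm:growth} and~\ref{thm:fields}.
Section~\ref{sec:entropy} proves Theorem~\ref{thm:unique} and relates the
production to growth along solutions.

\section{Collision Operators and Local Densities}\label{sec:model}

\subsection{The Collision Operators}

The Boltzmann operator is
\[
 Q(f,g)(v)=\int_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b(\theta)
 \bigl(f(v')g(v_*')-f(v)g(v_*)\bigr)\dd\sigma\dd v_*,
\]
where
\[
 v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
 v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad
 \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma.
\]
The usual symmetrisation leaves \(Q(f,f)\) unchanged and lets us take \(b=0\)
for \(\theta>\pi/2\). We assume that \(b>0\) on \((0,\pi/2]\).

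\paragraph{Cutoff kernels.}
Here \(\|b\|=\int_{\mathbb S^2}b\dd\sigma<\infty\). This includes hard spheres.
We separate gain and loss:
\[
 Q(f,g)=Q^+(f,g)-\nu[g]f,\qquad \nu[g]=|\cdot|^\gamma*g.
\]

\paragraph{Non-cutoff kernels.}
Here \(\theta^{2+2s}b(\theta)\) is bounded and has a positive limit at
\(\theta=0\). This includes inverse power laws. Put
\(\delta_hf(v)=f(v+h)+f(v-h)-2f(v)\). The Carleman representation and the
cancellation lemma \cite{ADVW2000}, \cite[Sections~4--5]{Silvestre2016} give
\begin{equation}\label{eq:carleman}
\begin{aligned}
 Q(f,f)(v)&=\frac12\int_{\R^3}\delta_hf(v)\frac{K_f(v,h)}{|h|^{3+2s}}\dd h
 +c_b\,(|\cdot|^\gamma*f)f,\\
 K_f(v,h)&=\int_{h^\perp}f(v+k)\,|k|^{\gamma+2s+1}\,
 \vartheta\bigl(|h|/|k|\bigr)\dd k,
\end{aligned}
\end{equation}
where \(c_b\) is a constant and
\(\vartheta(r)=4r^{2+2s}(1+r^2)^{(\gamma-1)/2}b(2\arctan r)\). The function
\(\vartheta\) is bounded and has a limit \(\vartheta_0>0\) at \(r=0\).

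\paragraph{The Landau operator.}
Let \(\Pi(h)\) be the orthogonal projection onto \(h^\perp\). Then
\begin{equation}\label{eq:landau}
 Q(f,g)=A[g]:\nabla_v^2f+c[g]f,\qquad A[g]=(|\cdot|^{\gamma+2}\Pi)*g,
\end{equation}
with \(c[g]=2(\gamma+3)|\cdot|^\gamma*g\) for \(\gamma>-3\) and \(c[g]=8\pi g\)
for \(\gamma=-3\).

\begin{lemma}[Collision estimate]\label{lem:collision-bound}
Let \(N\ge1\) and suppose that \(|\nabla_v^jf|\le N^j(1+|v|)^jM\) for
\(j=0,1,2\). Then
\[
 |Q(f,f)|\le CN^{2s}(1+|v|)^CM,
\]
where \(C\) depends only on \(M\) and \(Q\). By polarisation,
\(Q(f,g)+Q(g,f)\) satisfies the corresponding bilinear bound.
\end{lemma}

\begin{proof}
For cutoff kernels use \(M(v')M(v_*')=M(v)M(v_*)\). For the Landau operator and
the last term in \eqref{eq:carleman} the bound is immediate. In the remaining
term, Taylor's formula gives
\[
 |\delta_hf(v)|\le C\min\{1,N^2|h|^2\}(1+|v|)^2\sup_{|\tau|\le1}M(v+\tau h).
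\]
For \(k\perp h\) we have \(M(v+k)M(v+\tau h)=M(v)M(v+k+\tau h)\). Uniformly in
\(\tau\), the last factor is bounded by a Gaussian on \(h^\perp\) whose centre
has size at most \(C(1+|v|)\). Since \(\gamma+2s+1>-2\), its integral against
\(|k|^{\gamma+2s+1}\) is at most \(C(1+|v|)^C\). Finally,
\(\int\min\{1,N^2|h|^2\}|h|^{-3-2s}\dd h=CN^{2s}\).
\end{proof}

We also recall the Dirichlet form of the linearised operator
\cite{CIP1994,Guo2002}. For smooth \(\psi\) and \(\varphi\), with \(\varphi\)
compactly supported and \(\psi,\nabla\psi\) of polynomial growth,
\begin{equation}\label{eq:dirichlet}
 \int_{\R^3}\psi\,\bigl(Q(M,M\varphi)+Q(M\varphi,M)\bigr)\dd v
 =-\cD_M(\psi,\varphi).
\end{equation}
In the Boltzmann and Landau cases respectively, \(\cD_M\) is the symmetric
bilinear form given by
\begin{align*}
 \cD_M(\psi,\psi)&=\frac14\int|v-v_*|^\gamma b\,MM_*
 (\psi'+\psi_*'-\psi-\psi_*)^2\dd\sigma\dd v_*\dd v,\\
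 \cD_M(\psi,\psi)&=\frac12\int|v-v_*|^{\gamma+2}MM_*
 |\Pi(v-v_*)(\nabla\psi-\nabla\psi_*)|^2\dd v_*\dd v.
\end{align*}
These integrals converge, since \(\theta^2b\) is integrable on the sphere. They
vanish exactly when \(\psi\) belongs to the space of collision invariants
\(\cI=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\).

\subsection{Weights and Transport}\label{sec:weights}

Give the variable \(f_{\alpha\beta}\) the weight \((1+2s)|\alpha|+|\beta|\).
The weight of a monomial is the sum of the weights of its factors. Let \(m\) be
the largest weight of a monomial of \(\Psi\) whose coefficient does not vanish
identically for \((t,x)\in\cO\). The hypothesis of Theorem~\ref{thm:growth} is
that \(m>0\), and we assume this until Section~\ref{sec:entropy}.

The density \(\Phi\) may contain total divergences of larger weight. We remove
them with the homotopy formula of the calculus of variations
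\cite[Chapter~5]{Olver}. Differentiating \(\Phi[1+\tau(f-1)]\) in \(\tau\) and
using the product rule gives
\begin{equation}\label{eq:homotopy}
 \Phi[f]=\Phi[1]+(f-1)\int_0^1\Psi[1+\tau(f-1)]\dd\tau
 +\text{a total divergence}.
\end{equation}
We replace \(\Phi\) by the middle term. This changes none of \(\cF_t\),
\(\Psi\) and \(\cP_t\) on \(\cA_M\), and the new density has weight at most
\(m\) over \(\cO\). It will only be integrated over compact sets.

Let \(\Phi_m\) and \(\Psi_m\) be the parts of weight \(m\). In the formula for
\(\Psi\), a derivative that falls on the explicit variables \((x,v)\) adds no
weight. Hence \(\Psi_m\) is the variational derivative of \(\Phi_m\) computed
with \((t,x,v)\) held fixed.

To compute the contribution of transport, differentiate
\(\cF_{t+\tau}(f(x-\tau v,v))\) at \(\tau=0\), after substituting
\(x\mapsto x+\tau v\). This gives
\begin{equation}\label{eq:transport}
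 (\partial_t\cF_t)(f)-\int\Psi[f]\,v\cdot\nabla_xf\dd v\dd x
 =\int\bigl((\cT\Phi)[f]-(\cT\Phi)[M]\bigr)\dd v\dd x,
\end{equation}
where
\[
 \cT\Phi=(\partial_t+v\cdot\partial_x)\Phi+\Sigma\Phi,\qquad
 \Sigma\Phi=-\sum_{\alpha,\beta,i}\beta_i\,f_{\alpha+e_i,\beta-e_i}
 \frac{\partial\Phi}{\partial f_{\alpha\beta}}.
\]
Here \(\partial_t\) and \(\partial_x\) act only on the coefficients, and so
preserve the weight. The operator \(\Sigma\) raises it by \(2s\).

\section{Oscillating Densities}\label{sec:oscillation}

We compute the leading term in the production of a rapidly oscillating density.
It contains no derivatives in the slow variables, which will allow us to choose
the profiles independently on different sets of velocities.

\subsection{Profiles}

Write \(z=(y,w)\in\R^3\times\R^3\) for the fast variables and
\(\zeta=(\xi,\eta)\) for their frequencies. Let \(\cU\) be the algebra of real
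quasi-periodic functions
\begin{equation}\label{eq:quasi}
 u(z)=U(\zeta_1\cdot z,\dots,\zeta_d\cdot z),\qquad
 U\in C^\infty\bigl((\R/2\pi\mathbb Z)^d\bigr),\quad d\ge1.
\end{equation}
Any finite family in \(\cU\) can be written with a common, rationally
independent list \(\zeta_1,\dots,\zeta_d\). For such a list, the range of \(u\)
is dense in that of \(U\), and the mean \(\mean u\) of \(u\) over \(\R^6\) is
the average of \(U\).

Let \(\cU_+\) be the set of \(u\in\cU\) with \(\inf u>0\), and let \(\cY_+\)
consist of its elements that depend only on \(y\). The mean of \(u\) in \(w\)
is denoted by \(\bar u(y)\). It is the sum of the Fourier modes with
\(\eta=0\). The shear
\[
 S_\tau u(y,w)=u(y-\tau w,w)
\]
sends the frequency \((\xi,\eta)\) to \((\xi,\eta-\tau\xi)\) and preserves the
mean.

Fix \((t,x,v)\) with \((t,x)\in\cO\). For \(u\in\cU_+\), substitute
\(\partial_y^\alpha\partial_w^\beta u\) for \(f_{\alpha\beta}\) in \(\Phi_m\)
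and \(\Psi_m\). Let \(E_{t,x,v}(u)\) be the mean of the first expression, and
let \(\Psi_{t,x,v}[u]\in\cU\) be the second. We omit subscripts that are held
fixed. Since derivatives have mean zero,
\begin{equation}\label{eq:variation}
 \frac{\mathrm d}{\mathrm d\tau}E(u+\tau g)\Big|_{\tau=0}=\mean{\Psi[u]\,g},
 \qquad g\in\cU.
\end{equation}
The mean of the part of \(\cT\Phi\) of weight \(m+2s\) is
\begin{equation}\label{eq:R}
 R_{t,x,v}(u)=
 \begin{cases}
 \dfrac{\mathrm d}{\mathrm d\tau}E_{t+\tau,x+\tau v,v}(S_\tau u)\Big|_{\tau=0},
 &s=0,\\[3mm]
 \dfrac{\mathrm d}{\mathrm d\tau}E_{t,x,v}(S_\tau u)\Big|_{\tau=0},&s>0.
 \end{cases}
\end{equation}
Because \(m>0\), the quantities \(E(u)\), \(\Psi[u]\) and \(R(u)\) vanish when
\(u\) is constant.

\subsection{The Limit of the Production}

For \(s>0\) and a function \(g\) of velocity, let \(L_{g,v}\) be the Fourier
multiplier in \(w\) with symbol \(-\lambda_{g,v}(\eta)\), where
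\[
 \lambda_{g,v}(\eta)=
 \begin{cases}
 \displaystyle\vartheta_0\int_{\R^3}\frac{1-\cos(\eta\cdot h)}{|h|^{3+2s}}
 \int_{h^\perp}g(v+k)|k|^{\gamma+2s+1}\dd k\dd h,&0<s<1,\\[3mm]
 \eta\cdot A[g](v)\,\eta,&s=1.
 \end{cases}
\]
For a family of profiles \(u(v,z)\), define
\begin{equation}\label{eq:effective}
 \cQ[u](v,y,w)=
 \begin{cases}
 Q^+(\bar u,\bar u)(v,y)-\nu[\bar u](v,y)\,u(v,y,w),&s=0,\\
 L_{\bar u(\cdot,y),v}\,u(v,y,w),&s>0,
 \end{cases}
\end{equation}
and
\begin{equation}\label{eq:J}
 J_{t,x}(u)=\int_{\R^3}\Bigl(R_{t,x,v}\bigl(u(v,\cdot)\bigr)
 +\mean{\Psi_{t,x,v}[u(v,\cdot)]\,\cQ[u](v,\cdot)}\Bigr)\dd v.
\end{equation}
The integrand is zero at every \(v\) for which \(u(v,\cdot)\) is a positive
constant. We also set it equal to zero where \(u(v,\cdot)=0\).

Let \(B\) be a small ball with \(\{t\}\times B\subset\cO\), identified with a
ball in \(\R^3\). A \emph{two-scale density} is a finite sum
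\[
 u(x,v,z)=M(v)+\sum_j\chi_j(x,v)u_j(z),\qquad
 \chi_j\in C_c^\infty(B\times\R^3),\quad u_j\in\cU,
\]
with \(\inf u/M>0\). It defines the densities
\begin{equation}\label{eq:fN}
 f_N(x,v)=u(x,v,N^{1+2s}x,Nv)\in\cA_M.
\end{equation}

\begin{proposition}[Leading production]\label{prop:limit}
For every two-scale density,
\[
 \lim_{N\to\infty}N^{-m-2s}\cP_t(f_N)
 =\int_BJ_{t,x}\bigl(u(x,\cdot,\cdot)\bigr)\dd x.
\]
\end{proposition}

\begin{proof}
We first treat the collision operator. Fix \(x\), regard \(y\) as a parameter,
and put \(g_N(v)=u(x,v,y,Nv)\). We claim that
\begin{equation}\label{eq:Q-limit}
 N^{-2s}Q(g_N,g_N)(v)-\cQ[u](v,y,Nv)\longrightarrow0
\end{equation}
for every \(v\), uniformly in \(y\). Expand
\(g_N=\sum_\zeta c_\zeta(v)e^{i\xi\cdot y}e^{iN\eta\cdot v}\). Since
\(\sum_\zeta\sup_v|c_\zeta|/M<\infty\), we can apply the Riemann--Lebesgue lemma
term by term. The resulting limits are uniform in \(y\), which appears only in
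factors of modulus one.

For cutoff kernels this gives \(\nu[g_N]\to\nu[\bar u]\). In the gain, write
\(v_*=v+r\omega\) with \(\omega\in\mathbb S^2\). The product of two modes has
phase
\[
 N(\eta\cdot v'+\tilde\eta\cdot v_*')
 =N(\eta+\tilde\eta)\cdot v
 +\frac{Nr}2\bigl((\eta+\tilde\eta)\cdot\omega
 +(\eta-\tilde\eta)\cdot\sigma\bigr).
\]
Unless \(\eta=\tilde\eta=0\), the coefficient of \(r\) is nonzero for almost
every \((\omega,\sigma)\). Integrating first in \(r\) shows that
\(Q^+(g_N,g_N)\to Q^+(\bar u,\bar u)\).

For the Landau operator, \(A[g_N]\to A[\bar u]\) and
\(N^{-2}\nabla_v^2g_N=\nabla_w^2u+O(N^{-1})\), while \(c[g_N]g_N\) is bounded.

For non-cutoff kernels, the last term in \eqref{eq:carleman} is bounded. After
division by \(N^{2s}\), the first is
\[
 \frac12\int_{\R^3}\delta_{h/N}g_N(v)\,\frac{K_{g_N}(v,h/N)}{|h|^{3+2s}}\dd h.
\]
The factor \(\delta_{h/N}g_N(v)\) is bounded by \(C\min\{1,|h|^2\}\). For fixed
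\(h\), it differs by \(o(1)\) from the second difference of \(u\) in \(w\), with
step \(h\), at \(w=Nv\). The factor \(K_{g_N}(v,h/N)\) is bounded. If \(h\) is
parallel to none of the countably many nonzero frequencies \(\eta\), it tends to
\(\vartheta_0\int_{h^\perp}\bar u(v+k,y)|k|^{\gamma+2s+1}\dd k\). Dominated
convergence completes the proof of \eqref{eq:Q-limit}.

Let \(\mathcal K\subset B\times\R^3\) be a compact set containing the supports
of the \(\chi_j\). Off \(\mathcal K\) we have \(\Psi[f_N]=\Psi[M]\), so by
Lemma~\ref{lem:collision-bound} this region contributes \(O(N^{2s})\) to
\(\cP_t(f_N)\). On \(\mathcal K\),
\begin{equation}\label{eq:derivatives}
 \partial_x^\alpha\partial_v^\beta f_N
 =N^{(1+2s)|\alpha|+|\beta|}
 \bigl(\partial_y^\alpha\partial_w^\beta u+o(1)\bigr)
\end{equation}
uniformly. Thus only the parts of top weight survive in \(N^{-m}\Psi[f_N]\) and
\(N^{-m-2s}(\cT\Phi)[f_N]\). By \eqref{eq:transport}, \eqref{eq:Q-limit} and
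Lemma~\ref{lem:collision-bound},
\[
 N^{-m-2s}\cP_t(f_N)=\int_{\mathcal K}G(x,v,N^{1+2s}x,Nv)\dd v\dd x+o(1),
\]
where \(G(x,v,\cdot)\in\cU\) has the integrand of \eqref{eq:J} as its mean. The
Fourier coefficients of \(G\) are bounded, uniformly in \((x,v)\), by a summable
sequence. One more application of the Riemann--Lebesgue lemma gives the limit.
\end{proof}

\subsection{Step Profiles}

Let \(A_1,A_2\) be disjoint open balls or annuli in velocity space, possibly
empty, and let \(u_1,u_2\in\cU_+\). The \emph{step profile} with background
\(g(v)\) is
\[
 u(v,z)=u_j(z)\quad\text{for }v\in A_j,\qquad
 u(v,z)=g(v)\quad\text{for }v\notin A_1\cup A_2.
\]
For Theorem~\ref{thm:fields} we must also correct the moments. Given \(v_0\),
choose \(\omega_\mu\in C_c^\infty(\R^3)\), \(|\mu|\le n\), vanishing on
\(B_1(v_0)\) and satisfying \(\int v^{\mu'}\omega_\mu\dd v=\delta_{\mu\mu'}\)
for \(|\mu'|\le n\). Set
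\[
 \cC h=\sum_{|\mu|\le n}\omega_\mu\int_{\R^3}v^\mu h\dd v.
\]

\begin{lemma}[Inequality for step profiles]\label{lem:step}
Let \((t,x)\in\cO\).
\begin{enumerate}
\item[\textup{(a)}] If the conclusion of Theorem~\ref{thm:growth} fails, then
\(J_{t,x}(u)\le0\) for every step profile with background \(M\) or \(0\).
\item[\textup{(b)}] If the conclusion of Theorem~\ref{thm:fields} fails, then
for each \(v_0\) there is \(\varepsilon_0>0\) such that
\(J_{t,x}(u-\cC(\bar u-M))\le0\) for every step profile with background \(M\)
satisfying \(A_j\subset B_1(v_0)\) and
\begin{equation}\label{eq:small-step}
 \sum_j|A_j|\,(1+\sup u_j)\log(2+\sup u_j)\le\varepsilon_0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let \(0<g\le M\) be smooth and equal to \(M\) outside a compact set.
Let \(B\) be a ball centred at \(x\). Take cutoffs \(\rho\in C_c^\infty(B)\) and
\(\chi_j\in C_c^\infty(A_j)\) with values in \([0,1]\), and consider the
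two-scale density
\[
 u^{\rho,\chi}=M+\rho\Bigl(g-M+\sum_j\chi_j(u_j-g)\Bigr).
\]
It is a convex combination of \(M\), \(g\) and the \(u_j\). Its ratio to \(M\)
therefore has upper and lower bounds independent of \(B\) and the cutoffs, and
\eqref{eq:small} holds when \(B\) is small. A positive limit in
Proposition~\ref{prop:limit} would then give the conclusion of
Theorem~\ref{thm:growth}. So the limit is nonpositive.

No derivative of a cutoff appears in \eqref{eq:J}. By dominated convergence we
may let \(\rho\to\one_B\) and \(\chi_j\to\one_{A_j}\) pointwise. Divide by
\(|B|\) and shrink \(B\) to \(x\). This proves (a) with background \(g\), and in
particular with background \(M\). Letting \(g\to0\) pointwise gives
background \(0\).

For (b), take \(g=M\), define \(f_N\) from \(u^{\rho,\chi}\), and put
\(\tilde f_N=f_N-\cC(f_N-M)\). Then \eqref{eq:moments} holds. The correction is
\(O(\varepsilon_0)\) and is supported in a fixed compact set of velocities where
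\(f_N=M\). For small \(\varepsilon_0\), the density \(\tilde f_N\) therefore
satisfies \eqref{eq:small} and \eqref{eq:small-pointwise}. It differs from the
density \eqref{eq:fN} associated with
\(u^{\rho,\chi}-\cC(\bar u^{\rho,\chi}-M)\) by
\[
 \rho(x)\sum_\mu\omega_\mu(v)\,r_{N,\mu}(N^{1+2s}x),\qquad
 r_{N,\mu}(y)=\sum_j\int v^\mu\chi_j(v)
 \bigl(\bar u_j(y)-u_j(y,Nv)\bigr)\dd v.
\]
The functions \(r_{N,\mu}\) and all their derivatives tend to zero uniformly.
This difference is absorbed by the error in \eqref{eq:derivatives}, and by
Lemma~\ref{lem:collision-bound} it changes \(N^{-2s}Q\) by
\(o(1)(1+|v|)^CM\). It therefore does not affect the limit in
Proposition~\ref{prop:limit}, and we conclude as in (a).
\end{proof}

In the next two sections we suppose that the theorem in question fails, and
deduce from Lemma~\ref{lem:step} that \(\Psi_m=0\) over \(\cO\). This
contradicts the definition of \(m\).

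\section{The Cutoff Boltzmann Equation}\label{sec:cutoff}

Let \(s=0\). All step profiles in this section have background zero, so
Lemma~\ref{lem:step} reads
\begin{equation}\label{eq:cell}
 \sum_j\int_{A_j}\Bigl(R_v(u_j)
 +\mean{\Psi_v[u_j]\bigl(Q^+(\bar u,\bar u)-\nu[\bar u]u_j\bigr)}\Bigr)\dd v
 \le0,\qquad \bar u=\sum_j\one_{A_j}\bar u_j.
\end{equation}
The statements below hold for every \((t,x)\in\cO\) and every velocity.

\subsection{Damping and Sources}

Call \(a\in\cY_+\) \emph{neutral} if \(R_v(\Lambda a)=0\) and
\(\Psi_v[\Lambda a]=0\) for all \(v\) and all \(\Lambda>0\). Constants are
neutral. A reservoir with a neutral profile affects \eqref{eq:cell} only through
the collision rates at other velocities.

\begin{lemma}[Transport and loss]\label{lem:loss}
For \(u\in\cU_+\) and neutral \(a\),
\[
 R(u)\le0,\qquad \mean{\Psi[u]\,au}\ge0.
\]
\end{lemma}

\begin{proof}
Put \(u\) on \(A_1=B_\delta(v_0)\) and leave \(A_2\) empty. The gain and the
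collision frequency on \(A_1\) are \(O(\delta^{3+\gamma})\). Dividing
\eqref{eq:cell} by \(|A_1|\) and letting \(\delta\to0\) gives
\(R_{v_0}(u)\le0\).

Now add the profile \(\Lambda a\) on \(A_2=B_1(v_1)\), where \(|v_1-v_0|=3\).
By conservation of energy, \(Q^+(\one_{A_2},\one_{A_2})\) vanishes outside
\(B_{\sqrt2}(v_1)\), and hence on \(A_1\). Any other gain at \(v\in A_1\)
requires \(|v'-v|\le2\delta\) or \(|v_*'-v|\le2\delta\), with \(|v-v_*|\)
bounded. It tends to zero uniformly as \(\delta\to0\). We obtain
\[
 R_{v_0}(u)-\Lambda\,\nu[\one_{A_2}](v_0)\mean{\Psi_{v_0}[u]\,au}\le0,
\]
and let \(\Lambda\to\infty\).
\end{proof}

Taking \(a=1\) shows that \(E(\Lambda u)\) is nondecreasing in \(\Lambda\). For
functions of \(y\) the opposite inequality also holds. The reason is that a
collision with a cold reservoir removes one particle carrying the profile and
creates two.

\begin{lemma}[Doubling]\label{lem:doubling}
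For every \(a\in\cY_+\) we have \(\mean{\Psi[a]\,a}=0\).
\end{lemma}

\begin{proof}
For \(0<r<1/2\), put \(A=\{2r<|v|<1\}\), \(B_r=B_r(0)\), and
\[
 q_r=Q^+(\one_A,\one_{B_r})+Q^+(\one_{B_r},\one_A)-\nu[\one_{B_r}].
\]
The weak form of the gain gives
\[
 \int_Aq_r\dd v=\int_{B_r}\int_A\int_{\mathbb S^2}|v-v_*|^\gamma b(\theta)
 \bigl(\one_A(v')+\one_A(v_*')-1\bigr)\dd\sigma\dd v\dd v_*.
\]
When \(v_*=0\) we have \(|v'|^2+|v_*'|^2=|v|^2\), and both outgoing velocities
are nonzero for almost every \(\sigma\). So the bracket tends to one almost
everywhere as \(r\to0\). Since \(|v-v_*|\) is comparable to \(|v|\), dominated
convergence gives
\[
 \frac1{|B_r|}\int_Aq_r\dd v\longrightarrow\|b\|\int_{|v|<1}|v|^\gamma\dd v>0.
\]
Fix \(r\) with \(\int_Aq_r>0\).

In \eqref{eq:cell}, put \(a\) on \(A_1=v_0+\delta A\) and the constant
\(\Lambda\) on \(A_2=v_0+\delta B_r\). The gain \(Q^+(\one_{A_2},\one_{A_2})\)
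vanishes on \(A_1\), because \(\sqrt2<2\). The left side of \eqref{eq:cell} is
therefore affine in \(\Lambda\). Its slope must be nonpositive:
\[
 \delta^{6+\gamma}\int_A\mean{\Psi_{v_0+\delta v}[a]\,a}\,q_r(v)\dd v\le0.
\]
Letting \(\delta\to0\) gives \(\mean{\Psi_{v_0}[a]\,a}\le0\).
Lemma~\ref{lem:loss} gives the reverse inequality.
\end{proof}

\begin{lemma}[Monotonicity of \(E\)]\label{lem:monotone}
We have \(E\ge0\) on \(\cU_+\). If \(u\in\cU_+\), \(c\ge0\) is a constant, and
\(a\in\cY_+\) satisfies \(\sup a<1\), then
\[
 E(u+c)\le E(u),\qquad E(au)\le E(u).
\]
\end{lemma}

\begin{proof}
Let \(a\in\cY_+\) and \(\Lambda\ge1\). By Lemma~\ref{lem:loss}, the quantity
\(E_{t,x,v}(\Lambda u)-E_{t,x,v}(u)\) is nonnegative. By
Lemma~\ref{lem:doubling}, it vanishes at \(u=a\). Its first derivatives in
\(u\), in \((t,x)\) and along the shear then vanish there, which gives
\begin{equation}\label{eq:scale}
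 \Psi[\Lambda a]=\Lambda^{-1}\Psi[a],\qquad R(\Lambda a)=R(a).
\end{equation}

Put \(u\) on \(A_1=B_\delta(v_0)\) and \(\Lambda\sqrt a\) on
\(A_2=\{1<|v-v_0|<2\}\). By \eqref{eq:scale} for \(\sqrt a\), the integral over
\(A_2\) in \eqref{eq:cell} is \(O(\Lambda)\). The coefficient of \(\Lambda^2\)
gives
\[
 \int_{A_1}\mean{\Psi_v[u]\,a}\,Q^+(\one_{A_2},\one_{A_2})(v)\dd v\le0.
\]
This gain is positive near \(v_0\), since \(v'-v\) and \(v_*'-v\) can be any
orthogonal vectors with lengths close to \(3/2\), the first being the shorter.
As \(\delta\) is arbitrary,
\begin{equation}\label{eq:source}
 \mean{\Psi[u]\,a}\le0,\qquad u\in\cU_+,\quad a\in\cY_+.
\end{equation}
In particular \(E(u+c)\le E(u)\). For \(u_\tau=1+\tau(u-1)\) and
\(0<\tau\le1\), Lemma~\ref{lem:loss} and \eqref{eq:source} give
\[
 \tau\frac{\mathrm d}{\mathrm d\tau}E(u_\tau)
 =\mean{\Psi[u_\tau](u_\tau-1)}\ge0.
\]
Hence \(E(u)\ge E(1)=0\).

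We next show that every \(a\in\cY_+\) is neutral. The function \(\Psi[a]\)
depends only on \(y\), so \(a+\tau\Psi[a]\in\cY_+\) for small \(\tau>0\). Use
this function as the multiplier in \eqref{eq:source}, with \(u=a\). By
Lemma~\ref{lem:doubling} we get \(\mean{\Psi[a]^2}\le0\). Thus \(\Psi=0\) on
\(\cY_+\), and integrating \eqref{eq:variation} from \(1\) to \(a\) gives
\(E(a)=0\). Since \(E\ge0\) at all nearby points, \eqref{eq:R} gives \(R(a)=0\).

Finally, suppose that \(\sup a<1\). Then \(-\log a\in\cY_+\) is neutral, and
Lemma~\ref{lem:loss} gives
\[
 \frac{\mathrm d}{\mathrm d\tau}E(a^\tau u)
 =-\mean{\Psi[a^\tau u]\,(-\log a)\,a^\tau u}\le0.\qedhere
\]
\end{proof}

\subsection{Vanishing of the Leading Part}

The last lemma shows that every zero of \(E\) is a minimiser, and so is a zero
of \(\Psi\). Starting from constants, we construct zeros whose derivatives at
the origin fill an open set.

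\begin{proof}[Proof of Theorem~\ref{thm:growth} for \(s=0\)]
Fix \(v\) and let \(Z_{t,x}=\{u\in\cU_+:E_{t,x,v}(u)=0\}\). This set contains
the positive constants and is preserved by the two operations in
Lemma~\ref{lem:monotone}. Since \(R\le0\) and \(E\ge0\), we also have
\begin{equation}\label{eq:forward}
 S_\tau Z_{t-\tau,x-\tau v}\subset Z_{t,x}
\end{equation}
whenever \(\tau>0\) and the segment from \((t-\tau,x-\tau v)\) to \((t,x)\)
lies in \(\cO\).

We claim that, for all \((t,x)\in\cO\), all \(c_1,\dots,c_k>0\) and all linear
forms \(\ell_1,\dots,\ell_k\) on \(\R^6\), some element of \(Z_{t,x}\) equals
\(\sum_ic_ie^{\ell_i}\) near \(z=0\). We argue by induction on \(k\). Write this
sum as \(e^{\ell_k}(g+c_k)\), where \(g\) is a sum of the same kind with
\(k-1\) terms. Choose \(\tau>0\) for which \eqref{eq:forward} holds, and then
\(p,q\in\R^3\) with
\[
 \ell_k(y,w)=p\cdot(y-\tau w)+q\cdot y.
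\]
Choose periodic functions \(a_1,a_2\in\cY_+\), with suprema less than one, that
equal \(\frac12e^{p\cdot y}\) and \(\frac12e^{q\cdot y}\) near the origin. If
\(k>1\), the induction hypothesis gives \(u\in Z_{t-\tau,x-\tau v}\) equal to
\(4S_{-\tau}g\) near the origin. If \(k=1\), take \(u=0\). In both cases
\[
 a_2\,S_\tau\bigl(a_1(u+4c_k)\bigr)\in Z_{t,x},
\]
and this function equals \(e^{\ell_k}(g+c_k)\) near the origin. This proves the
claim.

By \eqref{eq:variation}, \(\Psi[u]=0\) for \(u\in Z_{t,x}\). Hence
\(\Psi_m(t,x,v,\cdot)\) vanishes on the jets at the origin of all the sums
\(\sum_ic_ie^{\ell_i}\). For any fixed order, these jets form a convex cone. The
cone spans the whole jet space, since the derivatives of \(e^\ell\) at the
origin are distinct monomials in the coefficients of \(\ell\). It therefore has
nonempty interior, and by scaling the interior meets every hyperplane
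\(\{f=c\}\) with \(c>0\). On such a hyperplane \(\Psi_m\) is a polynomial that
vanishes on an open set. Thus \(\Psi_m=0\) over \(\cO\), which is the required
contradiction.
\end{proof}

\section{The Non-Cutoff Boltzmann and Landau Equations}\label{sec:diffusive}

Let \(s>0\) and fix \((t,x)\in\cO\). We prove Theorems~\ref{thm:growth}
and~\ref{thm:fields} together, using part (a) or part (b) of
Lemma~\ref{lem:step}.

Write \(L=-(-\Delta_w)^s\). For \(a\in\cY_+\) and \(\tau\ge0\), the operator
\(e^{\tau aL}\) multiplies the mode \(e^{i\zeta\cdot z}\) by
\(e^{-\tau a(y)|\eta|^{2s}}\). The rapid decay of Fourier coefficients shows
that it preserves \(\cU\) and is smooth in \(\tau\ge0\). For fixed \(y\) it is
convolution in \(w\) with a probability measure, so it also preserves
\(\cU_+\).

\subsection{Diffusion Produced by a Reservoir}

By scaling and rotation invariance, there is \(c_*>0\) such that
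\begin{equation}\label{eq:shell}
 L_{\one_A,v_0}=c_*\delta^{\gamma+2s+3}L
 \qquad\text{for }A=\{\delta<|v-v_0|<2\delta\}.
\end{equation}
Similarly, if \(|g|\le1\) and \(g\) is supported in \(B_\delta(v)\), then
\(|\lambda_{g,v}(\eta)|\le C\delta^{\gamma+2s+3}|\eta|^{2s}\). A reservoir on
\(A\) that produces diffusion of order one thus has mass of order
\(\delta^{-\gamma-2s}\). This is small when \(\gamma+2s<0\).

\begin{lemma}\label{lem:reservoir}
Let \(u\in\cU_+\) and \(a\in\cY_+\). Suppose either that \(a\) and \(\bar u\)
are constant, or that \(R_v=0\) on \(\cY_+\) for every \(v\). Then, for every
\(v_0\),
\begin{equation}\label{eq:diffusive-cell}
 R_{v_0}(u)+\mean{\Psi_{v_0}[u]\,(L_{M,v_0}+aL)u}\le0.
\end{equation}
\end{lemma}

\begin{proof}
Let \(0<r<\delta\). Use the step profile with background \(M\), equal to \(u\)
on \(A_1=B_r(v_0)\) and to \(c_*^{-1}\delta^{-\gamma-2s-3}a\) on
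\(A_2=\{\delta<|v-v_0|<2\delta\}\). For Theorem~\ref{thm:fields}, subtract the
correction in Lemma~\ref{lem:step}(b). In that case \eqref{eq:small-step} holds
for small \(\delta\), and the correction has size
\(O(\delta^{-\gamma-2s}+\delta^3)\).

Outside \(A_1\) the profile does not depend on \(w\), so \(\cQ=0\) there. Under
the first hypothesis it is constant in \(z\) there. Under either hypothesis,
then, the integrand of \eqref{eq:J} vanishes outside \(A_1\). Divide by
\(|A_1|\) and let \(r\to0\). The contribution of \(A_1\) to the multiplier in
\eqref{eq:effective} tends to zero, and the other contributions are continuous
in \(v\). Now let \(\delta\to0\). By \eqref{eq:shell}, the multiplier at \(v_0\)
tends to \(L_{M,v_0}+aL\).
\end{proof}

For \(U>0\) in \eqref{eq:quasi} and rationally independent frequencies, the
chain rule gives
\[
 E(u)=p_U(\boldsymbol\xi,\boldsymbol\eta),\qquad
 \boldsymbol\xi=(\xi_1,\dots,\xi_d),\quad
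 \boldsymbol\eta=(\eta_1,\dots,\eta_d),
\]
where \(p_U\) is a polynomial. Each of its monomials has degrees \(i\) in
\(\boldsymbol\xi\) and \(j\) in \(\boldsymbol\eta\) satisfying
\begin{equation}\label{eq:degrees}
 (1+2s)i+j=m.
\end{equation}

\begin{lemma}[Positivity and modulated diffusion]\label{lem:diffusion}
For every velocity, every \(u\in\cU_+\) and every \(a\in\cY_+\),
inequality \eqref{eq:diffusive-cell} holds, and
\[
 E(u)\ge0,\qquad \mean{\Psi[u]\,aLu}\le0.
\]
\end{lemma}

\begin{proof}
Suppose first that \(\bar u\) is constant. Taking large constants \(a\) in
Lemma~\ref{lem:reservoir} gives \(\mean{\Psi[u]Lu}\le0\). The semigroup
\(e^{\tau L}\) preserves \(\bar u\), and \(e^{\tau L}u\to\bar u\) uniformly with
all derivatives as \(\tau\to\infty\). Hence \(E(u)\ge E(\bar u)=0\). This shows
that \(p_U\ge0\) when \(\eta_1,\dots,\eta_d\) are rationally independent. Such
lists are dense, so \(p_U\ge0\) everywhere and \(E\ge0\) on \(\cU_+\).

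For \(a\in\cY_+\), the value \(E(a)\) involves only the monomials with \(j=0\),
and \(R(a)\) only those with \(j=1\). Since \(1+2s>1\), equation
\eqref{eq:degrees} cannot have integer solutions \(i\) for both values of
\(j\). So either \(R(a)=0\) or \(E(a)=0\). In the second case \(a\) minimises
\(E\), and again \(R(a)=0\).

The second hypothesis of Lemma~\ref{lem:reservoir} therefore holds, and so does
\eqref{eq:diffusive-cell}. Replace \(a\) by \(\Lambda a\) and let
\(\Lambda\to\infty\) to obtain the last inequality.
\end{proof}

\subsection{Vanishing of the Leading Part}

Suppose that \(\Psi_m(t,x,v,\cdot)\) is not identically zero for some \(v\),
which we now fix. Let \(i\) be the largest total number of spatial derivatives
in one of its monomials. Let \(\Psi^\sharp\ne0\) and \(E^\sharp\) be the parts
of \(\Psi\) and \(E\) with exactly \(i\) spatial derivatives. By
\eqref{eq:homotopy}, \(E\) has no part with more. The identity
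\eqref{eq:variation} holds for \(E^\sharp\) and \(\Psi^\sharp\).

Apply Lemma~\ref{lem:diffusion} to \(u(Ky,w)\) and \(a(Ky)\), and let
\(K\to\infty\). In \eqref{eq:diffusive-cell} the collision term is \(O(K^i)\),
whereas the shear adds one more derivative in \(y\). The coefficients of the
highest powers of \(K\) give
\begin{equation}\label{eq:sharp}
 E^\sharp(u)\ge0,\qquad
 \frac{\mathrm d}{\mathrm d\tau}E^\sharp(S_\tau u)\le0,\qquad
 \mean{\Psi^\sharp[u]\,aLu}\le0.
\end{equation}

\begin{lemma}\label{lem:zeros}
The set \(Z=\{u\in\cU_+:E^\sharp(u)=0\}\) contains every \(u\in\cU_+\) that is
independent of \(y\). It is preserved by \(S_\tau\) for \(\tau\in\R\), and by
\(e^{\tau aL}\) for \(\tau\ge0\) and \(a\in\cY_+\).
\end{lemma}

\begin{proof}
By \eqref{eq:sharp}, the polynomial \(\tau\mapsto E^\sharp(S_\tau u)\) is
nonnegative and nonincreasing on \(\R\). It is therefore constant. Let
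\(p_U^\sharp\) be the polynomial associated with \(E^\sharp\). By density,
\(p_U^\sharp(\boldsymbol\xi,\boldsymbol\eta-\tau\boldsymbol\xi)
=p_U^\sharp(\boldsymbol\xi,\boldsymbol\eta)\) for all frequencies. Taking
\(\boldsymbol\xi=\boldsymbol\eta/\tau\) and letting \(\tau\to\infty\) gives
\(p_U^\sharp(0,\boldsymbol\eta)=p_U^\sharp(0,0)=0\). The assertion about
\(e^{\tau aL}\) follows from the first and last inequalities in
\eqref{eq:sharp}.
\end{proof}

Modulated diffusion adds a spatial frequency to one Fourier mode at a time. The
next proof shows that it can be added to any mode we choose.

\begin{proposition}[Vanishing of the Taylor coefficients]\label{prop:taylor}
For every \(c>0\), every integer \(r\ge2\) and every real trigonometric
polynomial \(g\) on \(\R^6\),
\[
 D_r(g):=\frac{\mathrm d^r}{\mathrm d\epsilon^r}
 E^\sharp(c+\epsilon g)\Big|_{\epsilon=0}=0.
\]
\end{proposition}

\begin{proof}
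Let \(V\) be the complex span of the functions
\(e_\zeta=e^{i\zeta\cdot z}\), \(\zeta\in\R^6\). The quantity \(D_r(g)\) is the
mean of a homogeneous polynomial of degree \(r\), with constant coefficients, in
\(g\) and its derivatives. Hence there is a linear form \(\ell\) on the
symmetric power \(\operatorname{Sym}^rV\) with \(D_r(g)=\ell(g^{\odot r})\), and
a polynomial \(\pi\) such that
\begin{equation}\label{eq:symbol}
 \ell(e_{\zeta_1}\odot\dots\odot e_{\zeta_r})=
 \begin{cases}
 \pi(\zeta_1,\dots,\zeta_r),&\zeta_1+\dots+\zeta_r=0,\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}

Consider the operators \(X=aL\), where \(a\in\cY_+\) is a trigonometric
polynomial, and \(X=L^\tau:=S_{-\tau}LS_\tau\), where \(\tau\in\R\). They map
\(V\) into itself, and \(L^\tau e_\zeta=-|\eta-\tau\xi|^{2s}e_\zeta\). Let them
act on \(\operatorname{Sym}^rV\) by the Leibniz rule. Their semigroups fix
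constants and preserve \(Z\). If \(g\in V\) is real and independent of \(y\),
Lemma~\ref{lem:zeros} therefore gives
\[
 D_r\bigl(e^{\tau_1X_1}\cdots e^{\tau_kX_k}g\bigr)=0,
 \qquad \tau_1,\dots,\tau_k\ge0.
\]
Differentiating once in each \(\tau_j\) at zero gives
\(\ell(X_1\cdots X_k\,g^{\odot r})=0\). Let \(W\) be the complex span of all
these tensors, with \(k\ge0\). Then \(\ell=0\) on \(W\). By polarisation, \(W\)
contains every product of modes with \(\xi_1=\dots=\xi_r=0\). It is invariant
under \(L^\tau\), and by linearity under \(e^{i\kappa\cdot y}L\) for every
\(\kappa\in\R^3\).

Fix nonzero vectors \(\eta_1,\dots,\eta_r\) whose directions
\(\eta_j/|\eta_j|\) are distinct. Then the vectors
\(d_j=|\eta_j|^{2s-2}\eta_j\) are distinct. Call \(\kappa\) \emph{good} if the
numbers \(\kappa\cdot d_j\) are distinct. This excludes finitely many planes.
Suppose that
\[
 \mathbf e=e_{(\xi_1,\eta_1)}\odot\dots\odot e_{(\xi_r,\eta_r)}\in W
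\]
and that \(\kappa\) is good. Let \(\mathbf e_j\) be obtained from \(\mathbf e\)
by replacing \(\xi_j\) with \(\xi_j+\kappa\). Then
\[
 e^{i\kappa\cdot y}L\,\mathbf e=-\sum_{j=1}^r|\eta_j|^{2s}\mathbf e_j\in W.
\]
Each \(\mathbf e_j\) is an eigenvector of \(L^\tau\). The eigenvalues agree at
\(\tau=0\), where their derivatives in \(\tau\) are
\[
 2s\Bigl(\kappa\cdot d_j+\sum_{l=1}^r\xi_l\cdot d_l\Bigr),\qquad j=1,\dots,r.
\]
So the eigenvalues are distinct for small \(\tau\ne0\). Since \(W\) is invariant
under \(L^\tau\), it contains every \(\mathbf e_j\).

Start from \(\xi_1=\dots=\xi_r=0\) and apply this once for each \(j\). We find
that \(\mathbf e\in W\) whenever all the \(\xi_j\) are good. For \(r\ge2\), the
conditions imposed on the \(\eta_j\) and \(\xi_j\) hold on a dense subset of
\(\{\zeta_1+\dots+\zeta_r=0\}\). Thus \(\pi\) vanishes on this subspace, and
\(\ell=0\) by \eqref{eq:symbol}.
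\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth} for \(s>0\), and of
Theorem~\ref{thm:fields}]
Among the monomials of \(\Psi^\sharp\) whose coefficient is not identically zero
in \(f\), consider those with the fewest factors. Write this number of factors
as \(r-1\). Since \(m>0\), we have \(r\ge2\). Choose \(c>0\) at which one of
their coefficients is nonzero. Then
\[
 \Psi^\sharp[c+\epsilon g]=\epsilon^{r-1}\Psi^0[g]+O(\epsilon^r),
\]
where \(\Psi^0\) is a nonzero polynomial in the derivatives of \(g\), with
constant coefficients. By \eqref{eq:variation}, for real trigonometric
polynomials \(g\) and \(h\),
\[
 \frac{\mathrm d}{\mathrm d\tau}D_r(g+\tau h)\Big|_{\tau=0}
 =r!\,\mean{\Psi^0[g]\,h}.
\]
The left side vanishes by Proposition~\ref{prop:taylor}. Taking
\(h=\Psi^0[g]\) gives \(\Psi^0[g]=0\). Trigonometric polynomials realise every
finite jet at the origin, so \(\Psi^0=0\), contrary to the choice of \(c\). We
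conclude that \(\Psi_m=0\) over \(\cO\), which is the required contradiction.
\end{proof}

\section{The Entropy and Growth Along Solutions}\label{sec:entropy}

\subsection{Functionals Without Derivatives}

It remains to treat a variational derivative of the form \(\psi(x,v,f)\). We
use the classical observation that a nonpositive production attains its maximum
at every Maxwellian; compare \cite{McKean1963,Vedenyapin1977}.

\begin{proposition}\label{prop:order-zero}
Let \(\Phi\) be as in Theorem~\ref{thm:unique}, with \(\cP\le0\) on every
\(\cA_M\). If \(\Psi[f]=\psi(x,v,f)\), then \(\psi=c\log f+\varphi(v)\), where
\(c\ge0\) and \(\varphi\in\cI\).
\end{proposition}

\begin{proof}
Fix a Maxwellian \(M\) and put \(\psi_M(x,v)=\psi(x,v,M(v))\). Since
\(\cP(M)=0\), the derivative of \(\cP(M+\epsilon g)\) at \(\epsilon=0\) vanishes
for every \(g\in C_c^\infty(\T\times\R^3)\). That is,
\begin{equation}\label{eq:critical}
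 \int_{\T\times\R^3}\psi_M\bigl(Q(M,g)+Q(g,M)-v\cdot\nabla_xg\bigr)
 \dd v\dd x=0.
\end{equation}
Take \(g=M\chi(v/k)\psi_M\), where \(\chi\in C_c^\infty(\R^3)\) equals one near
the origin. The transport term integrates to zero. By \eqref{eq:dirichlet} and
dominated convergence as \(k\to\infty\),
\[
 \int_\T\cD_M(\psi_M,\psi_M)\dd x=0.
\]
Hence \(\psi_M(x,\cdot)\in\cI\) for every \(x\). The collision terms in
\eqref{eq:critical} now vanish for every \(g\), so \(v\cdot\nabla_x\psi_M=0\).
Taking Fourier coefficients in \(x\) shows that \(\psi_M\) is independent of
\(x\). Every pair \((v,f)\) lies on the graph of a Maxwellian, so \(\psi\) is
independent of \(x\) as well.

Put \(h(v,l)=\psi(v,e^l)\). We have shown that \(h(v,q(v))\) belongs to \(\cI\)
whenever \(q\in\cI\) has a negative coefficient of \(|v|^2\). Differentiate with
respect to \(q\) in the directions \(1\) and \(|v|^2\). Then both
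\(\partial_lh(v,q(v))\) and \(|v|^2\partial_lh(v,q(v))\) belong to \(\cI\), so
the first is constant in \(v\). Any two points \((v,l)\) and \((v',l')\) with
\(v\ne v'\) lie on the graph of one such \(q\). Therefore \(\partial_lh\) is a
constant \(c\), and \(\psi=c\log f+\varphi(v)\) with \(\varphi\in\cI\).

For this \(\psi\),
\begin{equation}\label{eq:H}
 \cP(f)=c\int_{\T\times\R^3}Q(f,f)\log f\dd v\dd x.
\end{equation}
By the \(H\)-theorem, the integral is negative unless \(f\) is a local
Maxwellian. Hence \(c\ge0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that \(\cP\le0\). Theorem~\ref{thm:growth}, with \(\cO=\R\times\T\),
shows that \(\Psi\) contains no derivative of \(f\).
Proposition~\ref{prop:order-zero} determines \(\Psi\), and \eqref{eq:homotopy}
gives the stated form of \(\Phi\). The converse follows from \eqref{eq:H}.
\end{proof}

\subsection{Initial Growth Along Solutions}

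The derivative of \(\cF\) along a solution equals \(\cP\) whenever one may
differentiate under the integral and integrate by parts. For densities such as
\eqref{eq:twisted}, this would require lower bounds on the solution at large
velocities. Convexity gives the inequality we need without them, as in
\cite[Appendix~A]{EvansPilakoutas}. In the next statement \(\Phi\) is the
original density, not its replacement from Section~\ref{sec:weights}. Let
\(\mathcal S\) be the space of smooth functions on \(\T\times\R^3\) that decay
rapidly in \(v\) together with all their derivatives.

\begin{proposition}[Initial growth]\label{prop:solutions}
Let \(\Phi\) be independent of \(t\) and tempered at \(M\). Suppose that, for
\(|v|\) large, it is jointly convex in \(f\) and its derivatives. If
\(f\in C^1([0,T];\mathcal S)\) is a positive solution of \eqref{eq:kinetic} with
\(f(0)\in\cA_M\), then \(\cF(f(t))\) is defined in \((-\infty,+\infty]\) and
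\[
 \liminf_{t\downarrow0}\frac{\cF(f(t))-\cF(f(0))}t\ge\cP(f(0)).
\]
\end{proposition}

\begin{proof}
For large \(|v|\), convexity gives
\[
 \Phi[f(t)]-\Phi[f(0)]\ge\sum_{\alpha,\beta}
 \frac{\partial\Phi}{\partial f_{\alpha\beta}}[f(0)]\,
 \partial_x^\alpha\partial_v^\beta\bigl(f(t)-f(0)\bigr).
\]
On the remaining compact set the two sides differ by \(o(t)\), uniformly. The
coefficients on the right have polynomial growth, and \((f(t)-f(0))/t\)
converges in \(\mathcal S\) to \(Q(f(0),f(0))-v\cdot\nabla_xf(0)\). Integrate,
divide by \(t\), and pass to the limit. Integration by parts identifies the
limit of the right side with \eqref{eq:production}.
\end{proof}

The proposition applies to squared Sobolev norms with polynomial weights, and to
\eqref{eq:twisted} when \(c\ge0\) and \(K\) is positive semidefinite. Whenever
such a functional contains derivatives, Theorem~\ref{thm:growth} supplies data
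from which it initially grows along any solution of the above regularity. The
initial rate of growth can be made arbitrarily large while the data stay between
two fixed multiples of \(M\).

\end{document}
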